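\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Oalg}{\Omega_{\mathrm{alg}}(G)}
\newcommand{\Oone}{\Omega_1(G)}
\newcommand{\On}{\Omega_{\le n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title[Connectivity for moment maps on based loop groups]{An elementary proof of connectivity for moment maps on based loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

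\begin{document}

\begin{abstract}
Let $G$ be a compact, connected, simply connected Lie group with maximal torus $T$, and let $\mu$ be the moment map of the $T\times S^1$ action on based loops in $G$. Harada, Holm, Jeffrey and Mare proved that all levels of $\mu$ on algebraic loops, the regular levels of $\mu$ on $H^1$ loops, and all levels of the energy on both spaces are connected. We give a short proof of these theorems which uses neither Morse theory nor Schubert varieties. For algebraic loops, we join two points by a polynomial curve and retract it into the level; the retraction is continuous because $e^x\ge 1+x$. For $H^1$ loops, we approximate by algebraic loops and correct the value of $\mu$ with the intermediate value theorem. The argument treats regular and singular values alike, so it also gives Mare's extension to all levels.
\end{abstract}

\maketitle

\section{Introduction}

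When a torus acts in a Hamiltonian way on a compact connected symplectic manifold, the moment map has connected levels (Atiyah \cite{At}) and convex image (Atiyah \cite{At}, Guillemin and Sternberg \cite{GS}). Both facts persist for the based loop group of a compact Lie group. Convexity is due to Atiyah and Pressley \cite{AP}, and connectivity to Harada, Holm, Jeffrey and Mare \cite{HHJM}. This paper gives an elementary proof of the connectivity theorems.

The proof in \cite{HHJM} has two steps. The first treats algebraic loops. It relies on the Bruhat decomposition and the Bruhat order, the irreducibility of Schubert varieties, Kirwan's stratification \cite{Ki}, the retraction defined by the gradient flow of the norm square of a moment map, and a comparison between two notions of semistability. The second step shows that algebraic loops are dense in each regular level of $H^1$ loops, by composing gradient flows of carefully chosen components of the moment map. Singular levels of the energy need a further argument. Mare \cite{Ma} later removed the regularity hypothesis. He takes the first step of \cite{HHJM} as input, and uses Birkhoff factorization to form a quotient by a partially defined action of the complexified torus. Smith \cite{Sm} used Morse theory to prove that generic levels are connected for a class of Hilbert manifolds.

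Here is the setting. Let $G$ be a compact, connected, simply connected Lie group and $T$ a maximal torus, with Lie algebras $\fg\supset\ft$. Let $\langle\ ,\ \rangle$ be any invariant inner product on $\fg$. We write $\Oone$ for the group of maps $\gamma\colon \R/2\pi\Z\to G$ of Sobolev class $H^1$ with $\gamma(0)=1$, and $\Oalg$ for the subgroup of algebraic loops, those whose Fourier series in a faithful representation is finite. Put
\begin{equation}\label{eq:def}
M(\gamma)=\frac1{2\pi}\int_0^{2\pi}\gamma^{-1}\gamma'\,d\theta,\qquad
E(\gamma)=\frac1{4\pi}\int_0^{2\pi}|\gamma^{-1}\gamma'|^2\,d\theta,
\end{equation}
and let $p(\gamma)$ be the orthogonal projection of $M(\gamma)\in\fg$ to $\ft$. The moment map for conjugation by $T$ and rotation of loops is
\[
\mu=(p,E)\colon \Oone\to\ft\oplus\R .
\]
We give $\ft\oplus\R$ the product inner product, $\Oone$ the $H^1$ topology, and $\Oalg$ the direct limit topology recalled in Section~\ref{sec:loops}.

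\begin{theorem}\label{thm:alg}
Every nonempty level of $\mu$ on $\Oalg$ is path connected.
\end{theorem}

\begin{theorem}\label{thm:sob}
Every nonempty level of $\mu$ on $\Oone$, regular or singular, is connected.
\end{theorem}

\begin{theorem}\label{thm:energy}
Every nonempty level of $E$, on $\Oalg$ or on $\Oone$, is connected.
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{HHJM}. The singular case of Theorem~\ref{thm:sob} is the result of \cite{Ma}. Our contribution is the proof.

We keep the two-step plan of \cite{HHJM} and replace each step. In the first, we join two algebraic loops by a polynomial curve of Pl\"ucker vectors, and send each vector to the shortest one in its orbit closure under a group of positive diagonal matrices. This produces a path in the level. The use of shortest vectors is due to Kempf and Ness \cite{KN}. Retractions onto them were constructed for reductive groups by Neeman \cite{Ne}, Schwarz \cite{Sc}, and Richardson and Slodowy \cite{RS}; B\"ohm and Lafuente \cite{BL} develop Kempf--Ness theory without rationality assumptions. The principle that a level is connected because it is a retract of a semistable set also underlies \cite{Ki,HHJM}. We prove the case that we need directly, from the inequality $e^x\ge1+x$.

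In the second step, we lower the energy of a given loop slightly, approximate the result by an algebraic loop, and then restore the value of $\mu$ by finitely many small explicit moves. Each move comes from a copy of $SU(2)$ and changes $\mu$ along a fixed line. Such moves are familiar from the convexity theorems of Horn \cite{Ho} and Kostant \cite{Ko}; see Kac and Peterson \cite{KP} and Terng \cite{Te} for infinite-dimensional versions of those theorems. The point here is that a small move of high enough frequency can always raise the energy, even at a singular point of $\mu$.

Apart from basic Lie theory, we quote only three textbook facts about loop groups, and none of them mentions $\mu$ or $E$. They are stated in Section~\ref{sec:background}, where we also compute $\mu$ in Pl\"ucker coordinates and construct the retraction. Section~\ref{sec:alg} treats $\Oalg$ and Section~\ref{sec:sob} treats $\Oone$.

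\section{Background material}\label{sec:background}

\subsection{Loop groups}\label{sec:loops}

The group $G$ is a product of simple groups $G_\nu$. Embed each factor in a special unitary group, so that $G\subset SU(N)$ is block diagonal and $T$ is diagonal. The simple ideals of $\fg$ are mutually orthogonal, and on each of them the inner product is a multiple of the trace form. Hence
\[
\langle X,Y\rangle=\tr(CX^*Y),\qquad C=\diag(c_1,\dots,c_N),
\]
where $C$ is a positive scalar on each block.

Put $z=e^{i\theta}$, and let $\On$ be the set of based loops in $G$ of the form
\[
\gamma=\sum_{|k|\le n}A_kz^k .
\]
It is a closed and bounded subset of a finite-dimensional space, hence compact. The space $\Oalg$ is the direct limit of the $\On$. This does not depend on the embedding of $G$, since the matrix entries for one embedding are polynomials in those for another. The inclusions of $\On$ in $\Oalg$ and in $\Oone$ are both continuous.

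Let $G^{\C}\subset SL(N,\C)$ be the complexification of $G$, and let $\cL=G^{\C}(\C[z,z^{-1}])$ be the group of maps $\C^*\to G^{\C}$ with Laurent polynomial entries. It contains $\Oalg$. We shall use the following three facts.

\begin{itemize}
\item[(F1)] \emph{Factorization} \cite[Theorem 8.1.1 and Section 8.6]{PS}. Every smooth loop in $G^{\C}$ is a product $\gamma b$, where $\gamma$ is a smooth based loop in $G$ and $b$ is the boundary value of a holomorphic map from the unit disc to $G^{\C}$.
\item[(F2)] \emph{Generation} \cite[Section 8, Corollary 3 to Lemma 49]{St}. A simply connected Chevalley group over a Euclidean domain is generated by its root subgroups. As $\C[z,z^{-1}]$ is Euclidean, every element of $\cL$ is a finite product of elements $\exp(fY)$, with $f\in\C[z,z^{-1}]$ and $Y\in\fg^{\C}$ a root vector.
\item[(F3)] \emph{Density} \cite[Proposition 3.5.3]{PS}, \cite[Theorem 2]{AP}. The group $\Oalg$ is dense in the group of smooth based loops, and hence in $\Oone$.
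\end{itemize}

Suppose that (F1) is applied to $g\in\cL$. Then $\gamma=gb^{-1}$ and $\gamma^*=bg^{-1}$ both have only finitely many negative Fourier modes. So $\gamma$ is algebraic, and $b$ and $b^{-1}$ are polynomial in $z$.

\subsection{Pl\"ucker coordinates}\label{sec:plucker}

The material of this subsection is standard \cite{AP,PS}. We derive it by a direct calculation, valid for every invariant inner product.

Let $H=\C^N[z,z^{-1}]$, with the $L^2$ inner product. If $e_1,\dots,e_N$ is the standard basis of $\C^N$, then the vectors $z^me_j$ form an orthonormal basis of $H$. Let $H_+=\C^N[z]$, and put
\[
X_n=\{\,gH_+ : g\in\cL,\ z^nH_+\subset gH_+\subset z^{-n}H_+\}.
\]
Identify $V_n=z^{-n}H_+/z^nH_+$ with the span of the $z^me_j$ for $-n\le m<n$. Each $W\in X_n$ is determined by the subspace $W/z^nH_+$ of $V_n$.

For $\zeta=(\xi,t)\in\ft\oplus\R$, with $\xi=i\diag(\xi_1,\dots,\xi_N)$, define a real diagonal operator $D_\zeta$ on $H$, and on $V_n$, by
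\[
D_\zeta(z^me_j)=c_j\bigl(\xi_j-t(m+\tfrac12)\bigr)z^me_j .
\]

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item[(a)] The map $\gamma\mapsto W_\gamma=\gamma^{-1}H_+$ is a bijection from $\On$ to $X_n$.
\item[(b)] The orthogonal projection $P_\gamma$ of $V_n$ onto $W_\gamma/z^nH_+$ depends continuously on $\gamma\in\On$, has rank $nN$, and satisfies
\[
\tr(D_\zeta P_\gamma)=\langle\mu(\gamma),\zeta\rangle+\kappa_n(\zeta),
\]
where $\kappa_n$ is a linear function that does not depend on $\gamma$.
\item[(c)] Each operator $e^{D_\zeta}$ preserves $X_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (F1), every space $gH_+$ with $g\in\cL$ equals $W_\gamma$ for some $\gamma=\sum A_kz^k$ in $\Oalg$. The inclusions $z^nH_+\subset W_\gamma\subset z^{-n}H_+$ say that $z^n\gamma$ and $z^n\gamma^{-1}=\sum A_k^*z^{n-k}$ are polynomial in $z$, that is, $\gamma\in\On$. If $W_\gamma=W_\eta$, then $W_{\gamma\eta^{-1}}=H_+$, so $\gamma\eta^{-1}\in\Omega_{\le0}=\{1\}$.

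(b) Put $q_{jk}=|A_ke_j|^2$. Parseval's identity gives $\sum_kq_{jk}=1$ and $M(\gamma)=i\sum_k kA_k^*A_k$, and also
\begin{equation}\label{eq:parseval}
\langle p(\gamma),\xi\rangle=\sum_{j,k}c_j\xi_j\,k\,q_{jk},\qquad
E(\gamma)=\frac12\sum_{j,k}c_j\,k^2q_{jk}.
\end{equation}
Multiplication by $\gamma$ is unitary. So the orthogonal projection of $H$ onto $W_\gamma$ is $\gamma^{-1}P_+\gamma$, where $P_+$ is the one onto $H_+$, and $P_\gamma$ is its restriction to $V_n$. The matrix entries of $P_\gamma$ are therefore continuous in the $A_k$, and the diagonal entry at $z^me_j$ is
\[
\|P_+(\gamma z^me_j)\|^2=\sum_{k\ge-m}q_{jk}.
\]
Summing over $j$ and $m$ gives $\tr P_\gamma=\sum_{j,k}(n+k)q_{jk}=nN$, because $M(\gamma)$ is traceless. In the same way,
\begin{align*}
\tr(D_\zeta P_\gamma)
&=\sum_{j,k}c_jq_{jk}\sum_{m=-k}^{n-1}\bigl(\xi_j-t(m+\tfrac12)\bigr)\\
&=\sum_{j,k}c_jq_{jk}\Bigl((n+k)\xi_j+\frac t2(k^2-n^2)\Bigr).
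\end{align*}
By \eqref{eq:parseval}, this is the stated formula, with $\kappa_n(\zeta)=\sum_jc_j(n\xi_j-tn^2/2)$.

(c) Let $c$ be the value of $C$ on the block of $G_\nu$, and let $\xi^{\nu}$ be the component of $\xi$ in that block. There $e^{D_\zeta}$ acts by
\[
f(z)\mapsto e^{-ct/2}\,\tau f(e^{-ct}z),\qquad \tau=\exp(-ic\,\xi^{\nu})\in G_\nu^{\C}.
\]
Conjugation by $e^{D_\zeta}$ thus replaces the block $g_\nu(z)$ of an element $g\in\cL$ with $\tau g_\nu(e^{-ct}z)\tau^{-1}$. So $e^{D_\zeta}$ normalizes $\cL$. It also preserves each $z^mH_+$, and hence $X_n$.
\end{proof}

Give $\bigwedge^{nN}V_n$ the orthonormal basis formed by wedge products of the $z^me_j$. Let $\widehat X_n$ be the union of the lines $\bigwedge^{nN}(W/z^nH_+)$ for $W\in X_n$. By Lemma~\ref{lem:model}(a) and (b), these lines form the image of a continuous injection of the compact space $\On$ into projective space. Therefore $\widehat X_n$ is a closed cone, and each nonzero $v\in\widehat X_n$ determines a loop $\gamma_v\in\On$ that depends continuously on $v$.

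Let $D_\zeta$ act on $\bigwedge^{nN}V_n$ as a derivation, and subtract the scalar $\kappa_n(\zeta)$. The result is a real diagonal operator $\Delta_\zeta$ which is linear in $\zeta$. By Lemma~\ref{lem:model}(c), $e^{\Delta_\zeta}$ preserves $\widehat X_n$. By Lemma~\ref{lem:model}(b), applied to the wedge product of an orthonormal basis of $W/z^nH_+$,
\begin{equation}\label{eq:moment}
(\Delta_\zeta v,v)=\langle\mu(\gamma_v),\zeta\rangle\,|v|^2\qquad\text{for } 0\ne v\in\widehat X_n .
\end{equation}

\subsection{Shortest vectors}

Let $\fa$ be a real vector space of real diagonal matrices acting on $\C^d$, with its standard Hermitian product. Put
\[
Z=\{\,w\in\C^d : (Dw,w)=0\text{ for all }D\in\fa\,\}.
\]

\begin{lemma}\label{lem:retract}
There is a continuous map $r\colon\C^d\to Z$ such that
\begin{enumerate}
\item[(a)] $r(v)$ lies in the closure of the orbit $e^{\fa}v$;
\item[(b)] $r(w)=w$ for all $w\in Z$;
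\item[(c)] if $0\neq w\in Z$, and $v_i\ne0$ whenever $w_i\ne0$, then $r(v)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each orbit choose a shortest vector in its closure, and let $r$ send the whole orbit to that vector. Then (a) holds. For $D\in\fa$, the function $t\mapsto|e^{tD}r(v)|^2$ has a minimum at $t=0$, so $r(v)\in Z$.

Fix $w\in Z$ and $0<\varepsilon<1$. Let $U$ be the open neighbourhood of $w$ consisting of those $u$ for which
\[
|u|^2<|w|^2+\varepsilon,\qquad
\operatorname{Re}(u_i\overline{w_i})>(1-\varepsilon)|w_i|^2\ \text{ whenever }w_i\ne0 .
\]
For $u\in U$ and $D=\diag(x_1,\dots,x_d)\in\fa$ we have
\[
\operatorname{Re}(e^Du,w)\ge(1-\varepsilon)\sum_i e^{x_i}|w_i|^2
\ge(1-\varepsilon)\sum_i(1+x_i)|w_i|^2=(1-\varepsilon)|w|^2 .
\]
Passing to the orbit closure gives $\operatorname{Re}(r(u),w)\ge(1-\varepsilon)|w|^2$. Since $|r(u)|\le|u|$, it follows that
\begin{equation}\label{eq:estimate}
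|r(u)-w|^2\le\varepsilon\,(1+2|w|^2).
\end{equation}
As $r$ is constant on orbits, \eqref{eq:estimate} holds for all $u$ in the open set $e^{\fa}U$.

Taking $u=w$ and letting $\varepsilon\to0$ proves (b). Next let $v$ be arbitrary and take $w=r(v)$. By (a), $U$ meets the orbit of $v$, so $e^{\fa}U$ is a neighbourhood of $v$. Thus \eqref{eq:estimate} shows that $r$ is continuous at $v$.

In (c), there is $\delta>0$ with $|v_i|\ge\delta|w_i|$ for all $i$. Then $|e^Dv|\ge\delta|e^Dw|\ge\delta|r(w)|=\delta|w|$ for all $D\in\fa$, so $r(v)\ne0$.
\end{proof}

\section{The levels in the space of algebraic loops}\label{sec:alg}

A level of $\mu$ is the preimage of a point of $\ft\oplus\R$, and a level of $E$ is the preimage under $\mu$ of an affine hyperplane. We handle both at once.

\begin{proposition}\label{prop:path}
Let $B\subset\ft\oplus\R$ be an affine subspace. Any two algebraic loops $\gamma_0,\gamma_1$ in $\mu^{-1}(B)$ are joined by a path in $\mu^{-1}(B)\cap\On$, for some $n$.
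\end{proposition}

We first join the two loops without regard to $\mu$.

\begin{lemma}\label{lem:curve}
Given $\gamma_0,\gamma_1\in\Oalg$, there are an integer $n$ and a polynomial map $v\colon\C\to\widehat X_n$ such that $v(0)$ and $v(1)$ are nonzero and determine the loops $\gamma_0$ and $\gamma_1$.
\end{lemma}

\begin{proof}
By (F2), write $\gamma_0\gamma_1^{-1}=\prod_j\exp(f_jY_j)$. For $s\in\C$ put
\[
g_s=\gamma_0^{-1}\prod_j\exp(sf_jY_j)\in\cL,
\]
so that $g_0=\gamma_0^{-1}$ and $g_1=\gamma_1^{-1}$. Root vectors are nilpotent, so the entries of $g_s$ and $g_s^{-1}$ lie in $\C[s,z,z^{-1}]$. Choose $n$ such that $z^ng_s^{\pm1}$ have entries in $\C[s,z]$. Then $g_sH_+\in X_n$ for every $s$.

Choose $x_l,y_l\in H_+$, for $1\le l\le nN$, such that the $g_0x_l$ give a basis of $g_0H_+/z^nH_+$ and the $g_1y_l$ give a basis of $g_1H_+/z^nH_+$. Reading each factor modulo $z^nH_+$, set
\[
v(s)=\bigwedge_{l=1}^{nN}g_s\bigl((1-s)x_l+sy_l\bigr).
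\]
This is polynomial in $s$. It lies on the line $\bigwedge^{nN}(g_sH_+/z^nH_+)$, and spans that line when $s=0$ or $s=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Take $n$ and $v$ from Lemma~\ref{lem:curve}. Write $B=a+\fs^{\perp}$, with $\fs$ a linear subspace of $\ft\oplus\R$, and apply Lemma~\ref{lem:retract} to
\[
\fa=\{\,\Delta_\zeta-\langle a,\zeta\rangle I : \zeta\in\fs\,\}
\]
acting on $\bigwedge^{nN}V_n$. By \eqref{eq:moment}, a nonzero vector $w\in\widehat X_n$ lies in $Z$ exactly when $\mu(\gamma_w)\in B$. In particular, $r$ fixes $v(0)$ and $v(1)$. The closed cone $\widehat X_n$ is invariant under $e^{\fa}$, so $r$ maps it into $\widehat X_n\cap Z$.

Let $S=\{s\in\C: r(v(s))\ne0\}$. This set contains $0$ and $1$. A coordinate of $v(s)$ that is nonzero at $s=0$ is a nonzero polynomial, and has finitely many zeros. By Lemma~\ref{lem:retract}(c), with $w=v(0)$, the complement of $S$ in $\C$ is finite. Hence $S$ contains a path from $0$ to $1$. Its image under the continuous map
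\[
S\to\mu^{-1}(B)\cap\On,\qquad s\mapsto\gamma_{r(v(s))},
\]
is a path from $\gamma_0$ to $\gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}, and of Theorem~\ref{thm:energy} for $\Oalg$]
A path in $\On$ is continuous in the direct limit topology. Apply Proposition~\ref{prop:path} with $B$ a point, or with $B=\ft\times\{c\}$ for $c\in\R$.
\end{proof}

\section{The levels in the space of $H^1$ loops}\label{sec:sob}

The remaining statements follow from Proposition~\ref{prop:path} and the next result. For regular values of $\mu$ it is \cite[Proposition 4.1]{HHJM}. All limits of loops in this section are taken in $\Oone$.

\begin{proposition}\label{prop:dense}
Every $\gamma\in\Oone$ is the limit of a sequence of algebraic loops on which $\mu$ takes the value $\mu(\gamma)$.
\end{proposition}

The definitions of $p$ and $E$ make sense for any $H^1$ path $[0,2\pi]\to G$. For $\rho\in\ft$, let $\lambda_\rho$ be the path $\theta\mapsto\exp(\theta\rho)$. We have $(\gamma\lambda_\rho)^{-1}(\gamma\lambda_\rho)'=\Ad(\lambda_\rho^{-1})(\gamma^{-1}\gamma'+\rho)$, and $\Ad(T)$ acts by isometries that fix $\ft$. Hence
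\begin{equation}\label{eq:shear}
p(\gamma\lambda_\rho)=p(\gamma)+\rho,\qquad
E(\gamma\lambda_\rho)=E(\gamma)+\langle p(\gamma),\rho\rangle+\tfrac12|\rho|^2 .
\end{equation}

Our first lemma lowers the energy while keeping $p$ fixed to first order. It rests on the familiar description of the critical points of the energy as geodesics.

\begin{lemma}\label{lem:down}
If $\gamma\in\Oone$ is not algebraic, then there is a smooth, compactly supported map $X\colon(0,2\pi)\to\fg$ such that
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\mu\bigl(\gamma\exp(\varepsilon X)\bigr)=(0,-1).
\]
\end{lemma}

\begin{proof}
As $X$ varies, these derivatives form a linear subspace of $\ft\oplus\R$. Suppose that it does not contain $(0,-1)$. Then it is orthogonal to a vector of the form $(\rho,1)$. Put $\sigma=\gamma\lambda_\rho$ and $u=\sigma^{-1}\sigma'$. Since $\sigma\exp(\varepsilon X)=\gamma\exp(\varepsilon\Ad(\lambda_\rho)X)\lambda_\rho$, equation \eqref{eq:shear} gives
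\[
0=2\pi\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}E\bigl(\sigma\exp(\varepsilon X)\bigr)
=\int_0^{2\pi}\langle u,X'+[u,X]\rangle\,d\theta
=\int_0^{2\pi}\langle u,X'\rangle\,d\theta
\]
for all $X$. So $u$ is almost everywhere equal to a constant $Y\in\fg$, and
\[
\gamma(\theta)=\exp(\theta Y)\exp(-\theta\rho).
\]
The right side is a finite sum $\sum_\omega A_\omega e^{i\omega\theta}$ with distinct real frequencies $\omega$. It is $2\pi$-periodic on $\R$, because $\exp(2\pi Y)\exp(-2\pi\rho)=\gamma(2\pi)=1$. By linear independence of exponentials, only integer frequencies occur. Thus $\gamma$ is algebraic, a contradiction.
\end{proof}

Our second lemma raises the energy within $\Oalg$. Each root of $G$ gives a homomorphism $SU(2)\to G$, whose derivative sends $\diag(i,-i)$ to the corresponding coroot $h\in\ft$. The path $\lambda_h$ is an algebraic loop. The image of $SU(2)$ centralizes the orthogonal complement of $h$ in $\ft$. Since $SU(2)$ acts on its Lie algebra by rotations, this image contains a one-parameter group $g_t$ with
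\[
\Ad(g_t)h=h\cos t+h'\sin t
\]
for some $h'\in\fg$.

Given $\gamma\in\Oone$, choose an integer $k\ge1$ so large that
\begin{equation}\label{eq:k}
\langle p(\gamma)+kh,h\rangle>|h|^2\qquad\text{for every coroot }h,
\end{equation}
and put $b_h=(-h,\,k|h|^2)\in\ft\oplus\R$.

\begin{lemma}\label{lem:up}
Let $h$ be a coroot, let $\eta_n\in\Oalg$ converge to $\gamma$, and let $s_n\ge0$ converge to $0$. Then there are $\tilde\eta_n\in\Oalg$ converging to $\gamma$ such that $\mu(\tilde\eta_n)=\mu(\eta_n)+s_nb_h$ for all large $n$.
\end{lemma}

\begin{proof}
For $\eta\in\Oone$ and $t\in\R$, put
\[
\beta=\eta\lambda_{kh},\qquad R_t\eta=(g_t^{-1}\beta g_t)\,\lambda_{-kh}.
\]
The based loop $R_t\eta$ depends continuously on $(t,\eta)$, equals $\eta$ when $t=0$, and is algebraic when $\eta$ is.

Conjugation by $g_t$ does not change the energy of $\beta$. For $\xi\in\ft$ we have $\langle p(g_t^{-1}\beta g_t),\xi\rangle=\langle M(\beta),\Ad(g_t)\xi\rangle$. Taking first $\xi\perp h$ and then $\xi=h$, we find that $p(g_t^{-1}\beta g_t)=p(\beta)-f(t)h$, where
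\[
|h|^2f(t)=\langle p(\beta),h\rangle(1-\cos t)-\langle M(\beta),h'\rangle\sin t .
\]
Now apply \eqref{eq:shear}, with $\rho=-kh$, to both $g_t^{-1}\beta g_t$ and $\beta$, and subtract. This gives
\[
\mu(R_t\eta)=\mu(\eta)+f(t)\,b_h .
\]

Take $\eta=\eta_n$ with $n$ large. Then $p(\beta)=p(\eta_n)+kh$, so $\langle p(\beta),h\rangle\ge|h|^2$ by \eqref{eq:k} and the continuity of $p$. Consequently
\[
f(t)+f(-t)\ge2(1-\cos t).
\]
Put $\tau_n=\arccos(1-s_n)$. One of the two numbers $f(\pm\tau_n)$ is at least $s_n$, and $f(0)=0$. By the intermediate value theorem, $f(t_n)=s_n$ for some $t_n$ with $|t_n|\le\tau_n$. Since $\tau_n\to0$, the loops $\tilde\eta_n=R_{t_n}\eta_n$ converge to $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
We may assume that $\gamma$ is not algebraic. Take $X$ from Lemma~\ref{lem:down}. By (F3) and the continuity of $\mu$, there are algebraic loops $\eta_n$ so close to $\gamma\exp(X/n)$ that $\eta_n\to\gamma$ and
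\[
\mu(\gamma)-\mu(\eta_n)=\tfrac1n(0,1)+o(\tfrac1n).
\]
The coroots span $\ft$ and occur in pairs $\pm h$. So the vectors $b_h$ span $\ft\oplus\R$, and $(0,1)=c\sum_hb_h$ for some $c>0$. Expanding the error term in a basis chosen among the $b_h$, we obtain
\[
\mu(\gamma)-\mu(\eta_n)=\sum_h s_{h,n}\,b_h,\qquad s_{h,n}=\tfrac cn+o(\tfrac1n).
\]
The numbers $s_{h,n}$ tend to $0$ and are positive for large $n$. Apply Lemma~\ref{lem:up} once for each coroot, discarding finitely many terms. The result is a sequence of algebraic loops that converges to $\gamma$ and on which $\mu$ equals $\mu(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sob}, and of Theorem~\ref{thm:energy} for $\Oone$]
Let $B\subset\ft\oplus\R$ be an affine subspace whose preimage $\mu^{-1}(B)\subset\Oone$ is nonempty. By Proposition~\ref{prop:dense}, the algebraic loops in $\mu^{-1}(B)$ form a dense subset of it. By Proposition~\ref{prop:path}, this subset is path connected in the $H^1$ topology. Hence $\mu^{-1}(B)$ is connected. Take $B$ to be a point, or $\ft\times\{c\}$ for $c\in\R$.
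\end{proof}

\begin{remark}
Taking $B$ to be a line shows that the image of $\mu$ meets every line in an interval or not at all. With Proposition~\ref{prop:dense}, this recovers the fact, due to Atiyah and Pressley \cite{AP}, that $\mu(\Oone)=\mu(\Oalg)$ is convex.
\end{remark}

\begin{remark}
Apart from the approximation (F3), this section changes loops only by multiplying them by smooth ones. It therefore applies word for word to based loops of class $C^\infty$, or of class $H^s$ with $s\ge1$, in their own topologies. These are the other classes considered in \cite{Ma}.
\end{remark}

\end{document}
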